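\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nset}{\mathbb{N}}
\newcommand{\zset}{\mathbb{Z}}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\pset}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cat}{\mathcal{C}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\title[Carath\'eodory Numbers up to a Constant]{The multidimensional truncated Moment Problem: Carath\'eodory Numbers up to a Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
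Let $\cX$ be an irreducible real algebraic set of dimension $k\geq 4$ whose projective closure is normal and has Hilbert polynomial $P$. We prove that the Carath\'eodory number of the moment problem of degree $2d$ on $\cX$ equals $P(2d)-O(1)$ as $d\to\infty$. The bounds of di~Dio and Kummer left a gap of order $d^k$. If the closure is only nonsingular in codimension one, we obtain $P(D)-O(D^\varepsilon)$ for every $\varepsilon>0$, in even and odd degrees $D$. Both results also hold on subsets of $\rset^n$ with non-empty interior, $n\geq 4$. As a consequence, the worst case for flat extensions occurs in four variables for all large degrees.
\end{abstract}

\maketitle

\noindent
\textbf{Key words:} truncated moment problem, Carath\'eodory number, nonnegative polynomial, algebraic variety, Lefschetz property, flat extension

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

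Integration against a positive measure, restricted to a finite dimensional space of functions, is a conic combination of point evaluations. By Richter's Theorem \cite{richter} the dimension of the space bounds the number of points that are needed. The best bound valid for all measures is the Carath\'eodory number. It is also the worst case number of nodes of a positive cubature rule \cite{RS} and, for forms, the largest length of a sum of even powers of linear forms \cite{reznick92}.

Let $\cX\subset\rset^n$ be an algebraic set of dimension $k$ whose projective closure $V$ is irreducible and nonsingular in codimension one. Let $P$ be the Hilbert polynomial of $V$, and let $\cat_D(\cX)$ be the Carath\'eodory number for polynomials of degree at most $D$. The main theorem of di~Dio and Kummer \cite[Thm.~4.5]{DK} states that, for large $d$,
\begin{equation}\label{eq:DK}
P(2d)-k\cdot P(d)+\binom k2\quad\leq\quad\cat_{2d}(\cX)\quad\leq\quad P(2d)-1.
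\end{equation}
It builds on the grid constructions in \cite{RS,DScone}. The two bounds differ asymptotically by the fraction $k/2^k$ of $P(2d)$. In small dimension a positive fraction is indeed lost. On compact smooth curves $\cat_{2d}(\cX)/P(2d)$ tends to $\frac12$ \cite[Thm.~4.8]{DK}, see \cite{BBS} for exact values on elliptic curves. In the plane the upper limit of this ratio is at most $\frac34$ \cite{DScara,RS}. For $k\geq3$, the bounds \eqref{eq:DK} are the best published ones that we know of.

In this paper we show that from dimension four on the upper bound in \eqref{eq:DK} is correct up to an additive constant. If $k\geq4$ and $V$ is normal, for instance smooth, then Theorem~\ref{thm:main} gives a constant $c$, depending only on $\cX$, with
\[P(2d)-c\quad\leq\quad\cat_{2d}(\cX)\quad\leq\quad P(2d)-1\]
for all large $d$. For $k\geq 4$ and under the hypotheses of \eqref{eq:DK} alone, Theorem~\ref{thm:alldegrees} gives $\cat_D(\cX)\geq P(D)-D^\varepsilon$ for all large $D$ of either parity, and a bounded error along arithmetic progressions. Section~\ref{sec:Rn} contains the consequences for subsets of $\rset^n$, sums of powers and flat extensions. We do not determine the best constant $c$, and our method does not reach $k=3$, see Remark~\ref{rem:open}.

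The lower bound in \eqref{eq:DK} comes from the zeros of a sum of squares $g_1^2+\dots+g_k^2$. All multiples of the $g_i$ vanish there, which causes the term $k\cdot P(d)$. We add a small multiple of a form $h$ that is nonnegative at these zeros and vanishes at many of them. Perturbations of this kind go back to Hilbert \cite{hilbert}, see also \cite{reznick07}. In Section~\ref{sec:perturb} we show that, after a small adjustment of $h$ and the $g_i$, the number of independent zeros that survive is at least the rank of an explicit linear map. Most of the work, done in Section~\ref{sec:grid}, goes into finding an $h$ for which this rank is nearly maximal. To pass from a grid to a variety we use a theorem of Scheiderer \cite{scheiderer}, in the same way as \cite{DK}.

\section{Preliminaries}

\subsection{Moment Functionals}
For $\cX\subset\rset^n$ let $\rset[\cX]_{\leq D}$ be the space of functions on $\cX$ given by polynomials of degree at most $D$, and let $l_x$ be the evaluation at $x$. Then $\cat_D(\cX)$ is the least number $r$ such that every conic combination of the $l_x$, $x\in\cX$, on this space is a conic combination of at most $r$ of them. A finite set $Y\subset\cX$ \emph{imposes $\rho$ conditions} on $\rset[\cX]_{\leq D}$ if the $l_y$, $y\in Y$, span a space of dimension $\rho$. We use the following form of \cite[Thm.~18]{DScara}.

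\begin{lem}\label{lem:face}
Let $f\in\rset[\cX]_{\leq D}$ be nonnegative on $\cX$. If its zero set $Y$ is finite and imposes $\rho$ conditions on $\rset[\cX]_{\leq D}$, then $\cat_D(\cX)\geq\rho$.
\end{lem}
\begin{proof}
Choose a positive combination $L$ of the $l_y$, $y\in Y$, outside the finitely many subspaces spanned by fewer than $\rho$ of them. Since $L(f)=0$, the atoms of every representation of $L$ lie in $Y$.
\end{proof}

\subsection{Functions on a Grid}
Let $\Gamma_N^k=\{0,\dots,N\}^k$ and $\ell=x_1+\dots+x_k$. We identify a function on $\Gamma_N^k$ with the unique polynomial of degree at most $N$ in each variable that represents it. No other representative has smaller total degree. We put $\deg 0=-\infty$. If $\deg w\leq s$, then $[w]_s$ denotes the homogeneous part of degree $s$, viewed in
\[A=\rset[x_1,\dots,x_k]/(x_1^{N+1},\dots,x_k^{N+1}).\]
We have $[ww']_{s+s'}=[w]_s[w']_{s'}$. In this and the next section, intervals are sets of integers.

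The first lemma is a standard application of $\mathfrak{sl}_2$. Its part (iii) is the strong Lefschetz property of $A$, due to Stanley \cite{stanley}, see also \cite{proctor}.

\begin{lem}\label{lem:sl2}
There are functions $v_\nu$ on $\Gamma_N^k$, of degrees $\beta_\nu\leq kN/2$, with the following properties, where $J_\nu=[\beta_\nu,kN-\beta_\nu]$.
\begin{enumerate}[i)]
\item Every function is uniquely a sum $w=\sum_\nu w_\nu(\ell)v_\nu$ with univariate polynomials $w_\nu$ of degree less than $|J_\nu|$, and $\deg w=\max_\nu(\deg w_\nu+\beta_\nu)$.
\item The $v_\nu$ with $c\in J_\nu$ restrict to a basis of the functions on $\Gamma_N^k\cap\{\ell=c\}$. The other $v_\nu$ vanish on this set.
\item Multiplication by $\ell^t$ is injective on $A_a$ if $2a+t\leq kN$.
\end{enumerate}
\end{lem}
\begin{proof}
The Krawtchouk polynomials $K_0,\dots,K_N$ satisfy $\deg K_t=t$ and
\[(N-2x)K_t=(t+1)K_{t+1}+(N-t+1)K_{t-1}\]
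on $\{0,\dots,N\}$, where $K_{-1}=K_{N+1}=0$. Define $EK_t$ and $FK_t$ to be the two summands on the right. Then $[E,F]K_t=(2t-N)K_t$, so we obtain a representation of $\mathfrak{sl}_2$. Its $k$-th tensor power is the space of functions on $\Gamma_N^k$. There $E+F$ is multiplication by $kN-2\ell$, and the functions of degree at most $t$ are the sum of the weight spaces of weight at most $2t-kN$.

Decompose this space into irreducible summands with lowest weight vectors $v_\nu$. The summand of $v_\nu$ has dimension $|J_\nu|$, and $(E+F)^av_\nu$ equals $E^av_\nu$ plus terms of lower weight in the same summand. This gives (i), and (iii) follows from (i). The operator $E+F$ is conjugate to $[E,F]$. Hence $\ell$ acts on the summand with the simple eigenvalues $c\in J_\nu$. As $v_\nu$ is a cyclic vector for $\ell$, its component in each of these eigenspaces is nonzero. This gives (ii).
\end{proof}

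\begin{lem}\label{lem:slab}
Let $I=[c_0,c_1]$ and $\Delta\leq\min(c_1,kN-c_0)$. Every function $w$ of degree at most $\Delta$ that vanishes on $\Gamma_N^k\cap\{\ell\in I\}$ is the product of $\prod_{c\in I}(\ell-c)$ and a function of degree at most $\Delta-|I|$.
\end{lem}
\begin{proof}
The polynomial $w_\nu$ has degree at most $\Delta-\beta_\nu$ and vanishes on $I\cap J_\nu$. If $I\subset J_\nu$, it is divisible by $\prod_{c\in I}(\ell-c)$. Otherwise $I\cap J_\nu$ is one of $J_\nu$, $[\beta_\nu,c_1]$ and $[c_0,kN-\beta_\nu]$. In each case it has more than $\deg w_\nu$ elements, so $w_\nu=0$.
\end{proof}

\begin{lem}\label{lem:alternate}
Let $\rho$ be a nowhere vanishing function on an interval $J$ whose signs alternate. Let $\phi,\psi$ be univariate polynomials with $\phi=\rho\psi$ on $J$. Then both vanish on $J$, or $\deg\phi+\deg\psi\geq|J|-1$.
\end{lem}
\begin{proof}
If $\deg(\phi\psi)<|J|-1$, then $\sum_{c\in J}(-1)^c\binom{|J|-1}{c-\min J}\rho(c)\psi(c)^2=0$. No two terms of this sum have opposite signs.
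\end{proof}

\begin{lem}\label{lem:powers}
Let $y,y_1,\dots,y_k$ be nonzero, pairwise non-proportional linear forms on a real vector space. Let $\gamma_1,\dots,\gamma_k$ be polynomials of degree at most $a$, and let $t,K\geq k(a+1)$. If $y^K$ divides $\sum_m\gamma_my_m^t$, then all $\gamma_m$ are zero.
\end{lem}
\begin{proof}
Let $\partial$ be a directional derivative with $\partial y_1\neq0$. For $\gamma\neq0$ and $t'\geq1$ we have
\begin{equation}\label{eq:derivative}
\partial(\gamma y_1^{t'})=\gamma'y_1^{t'-1}\qquad\text{with}\quad\gamma'\neq0,\quad\deg\gamma'\leq\deg\gamma.
\end{equation}
Suppose that $\gamma_1\neq0$. For $m\geq2$ choose $\partial_m$ with $\partial_my_m=0\neq\partial_my_1$, and apply $\prod_{m\geq2}\partial_m^{a+1}$ to the sum. The result is a power of $y_1$ times a nonzero polynomial of degree at most $a$. It is also divisible by $y^{a+1}$, which is impossible.
\end{proof}

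\section{A linear System on a Grid}\label{sec:grid}

Equation \eqref{eq:system} below describes the first order deformations of the $k+1$ hypersurfaces $G(x_1)=0,\dots,G(x_k)=0$, $h=0$ that preserve all their common points.

\begin{prop}\label{prop:grid}
Let $k\geq4$ and $j,\sigma\in\nset_0$. For every large $d$ there are a set $T$ of $d$ consecutive integers and a polynomial $h\in\rset[x_1,\dots,x_k]$ of degree $2d-2\sigma$, nonnegative on $T^k$, with the following property. Put $G(t)=\prod_{c\in T}(t-c)$. The tuples $(p_0,\dots,p_k)$ of functions on $T^k$ with
\[\deg p_0\leq\deg h+j-1,\qquad \deg p_i\leq d+j-1\quad(1\leq i\leq k)\]
and
\begin{equation}\label{eq:system}
p_0(x)=\sum_{i=1}^k\frac{\partial_ih(x)}{G'(x_i)}\,p_i(x)\qquad\text{for all }x\in T^k\text{ with }h(x)=0
\end{equation}
form a space whose dimension is bounded independently of $d$.
\end{prop}

In this section all constants, including those implied by $O(1)$, depend only on $k$, $j$ and $\sigma$.

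\subsection{The Construction}
The polynomial $h$ has three factors. The main one vanishes on about $2d$ parallel hyperplanes, and the other two have bounded degree.

Put $r=4j+3$. For $i\neq l$ let $Y_{il}$ be the set of integer points $(x_m)_{m\neq i}$ with
\[0\leq x_l<r\qquad\text{and}\qquad r\leq x_m<2r\quad(m\neq i,l).\]
For fixed $i$ these sets are disjoint. Put $\ell_i=\sum_{m\neq i}m\,x_m$. There is a polynomial $b_i$ in the variables $x_m$, $m\neq i$, with these properties:
\begin{itemize}
\item it vanishes on each $Y_{il}$ and is positive at all other points of $\nset_0^{k-1}$;
\item its gradient on $Y_{il}$ is the $l$-th unit vector;
\item its leading form is a positive multiple of an even power of $\ell_i$.
\end{itemize}
Indeed, let $a$ be the maximum of $\ell_i$ on $\bigcup_lY_{il}$. Prescribe suitable values and gradients on the finite set $\nset_0^{k-1}\cap\{\ell_i\leq a\}$ by interpolation, and add a large multiple of a high even power of $\prod_{c=0}^a(\ell_i-c)$.

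Let $b=b_1\cdots b_k$. Its degree $B$ is even, and we write $\bar b$ for its leading form. If $x_i\geq2r$ is an integer and $(x_m)_{m\neq i}\in Y_{il}$, then $b(x)=0$ and $\nabla b(x)$ is a positive multiple of the $l$-th unit vector. The $k$ coefficients of $\ell_i$ are distinct, and at least three of them are nonzero. Therefore
\begin{equation}\label{eq:nonprop}
\ell,x_1,\dots,x_k\text{ are nonzero and pairwise non-proportional on }\{\ell_i=0\}.
\end{equation}

Fix an even integer $e>B+2j+1$. Put $N=d-e-1$, $T=[-e,N]$, $\Gamma=\Gamma_N^k$ and
\[\omega(t)=\prod_{c=1}^e(t+c),\qquad g(t)=\prod_{c=0}^N(t-c),\qquad\Omega=\prod_{i=1}^k\omega(x_i).\]
Thus $G=\omega g$. Further put
\[\lambda=2d-2\sigma-B-ke,\qquad c_0=N-ke-j,\qquad c_1=c_0+\lambda-1,\qquad I=[c_0,c_1].\]
Then $c_0=N-O(1)$, $c_1=3N-O(1)$ and $c_0+c_1\leq4N$. With $H(t)=\prod_{c\in I}(t-c)$ we define
\[h=H(\ell)\cdot b\cdot\Omega.\]
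This polynomial has degree $2d-2\sigma$. It is nonnegative on $T^k$, because $\lambda$ is even and $\Omega$ vanishes on $T^k\setminus\Gamma$.

\subsection{Leading Forms}
We first study the equations coming from the factor $H(\ell)$. Let $\cS'$ be the space of tuples $(q,u_1,\dots,u_k)$ of functions on $\Gamma$ with
\[\deg q\leq\lambda+B+j-1,\qquad\deg\big(G'(x_i)u_i\big)\leq N+e+j\]
and
\begin{equation}\label{eq:slab}
q=H'(\ell)\cdot b\cdot(u_1+\dots+u_k)\qquad\text{on }\Gamma\cap\{\ell\in I\}.
\end{equation}
Let $\cS\subset\cS'$ be the subspace where $\deg(g'(x_i)u_i)\leq N+j$ for all $i$. The \emph{level} of a tuple is $\max_i\deg u_i$. It is at most $2N+e+j$.

\begin{lem}\label{lem:divisible}
Consider a tuple in $\cS'$ of level at most $s$. Put $j'=j$ if it lies in $\cS$, and $j'=j+e$ otherwise.
\begin{enumerate}[i)]
\item The total degree of $u_i$ in the variables other than $x_i$ is at most $(s+j')/2$, and $[u_i]_s$ is divisible by $x_i^t$ for $0\leq t\leq\lceil(s-j')/2\rceil$.
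\item The element $\bar b\sum_i[u_i]_s$ of $A$ is divisible by $\ell^t$ whenever $0\leq t\leq\lceil(s-j)/2\rceil$ and $t\leq c_0-B-j$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): Write $u_i=\sum_\alpha x^\alpha\psi_\alpha(x_i)$, where $x^\alpha$ runs over the monomials in the other variables. On $[0,N]$ the function $g'\psi_\alpha$, respectively $G'\psi_\alpha$, has degree at most $N+j'-|\alpha|$, and the signs of $g'$ and $G'$ alternate. By Lemma~\ref{lem:alternate} a nonzero $\psi_\alpha$ has degree at least $|\alpha|-j'$. Since also $\deg\psi_\alpha\leq s-|\alpha|$, both claims follow.

(ii): Put $w=b\sum_iu_i$ and expand $w$ and $q$ as in Lemma~\ref{lem:sl2}. By \eqref{eq:slab} we have $q_\nu=H'w_\nu$ on $I\cap J_\nu$. Since $k\geq4$, our choice of $e$ gives
\[\deg w+\deg q\leq(2N+e+j+B)+(2N-2e+j+1)<4N.\]
Let $w_\nu\neq0$ and $\beta=\beta_\nu$. Then $\deg w_\nu+\deg q_\nu<4N-2\beta\leq|J_\nu|-1$, so Lemma~\ref{lem:alternate} excludes $J_\nu\subset I$. As $c_0+c_1\leq kN$, it follows that $I\cap J_\nu=[\max(c_0,\beta),c_1]$. This interval has $\min(\lambda,c_1-\beta+1)$ elements. Recall that $\deg q_\nu\leq\lambda+B+j-1-\beta$.

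Suppose that $\beta\leq c_0$. By Lemma~\ref{lem:alternate}, either $w_\nu$ has $\lambda$ zeros or $\deg w_\nu\geq\lambda-1-\deg q_\nu$. In both cases $\deg w_\nu\geq\beta-B-j$.

Suppose that $\beta>c_0$. Then $\deg w_\nu\leq2N+O(1)-\beta<c_1-\beta$, so $w_\nu$ does not vanish on $I\cap J_\nu$. Hence $\deg w_\nu\geq c_1-\beta-\deg q_\nu\geq c_0-B-j$.

Only the terms with $\deg w_\nu+\beta=s+B$ contribute to $[w]_{s+B}=\bar b\sum_i[u_i]_s$. They satisfy $2\deg w_\nu\geq s-j$ in the first case and $\deg w_\nu\geq c_0-B-j$ in the second. So each of them is divisible by $\ell^t$.
\end{proof}

From now on we write $y_0=\ell$ and $y_m=x_m$ for $1\leq m\leq k$.

\begin{lem}\label{lem:koszul}
For sufficiently large constants $s_0$ and $C$ the following holds.
\begin{enumerate}[i)]
\item For each $s\geq s_0$, the vectors $([u_1]_s,\dots,[u_k]_s)$ of the tuples in $\cS'$ of level at most $s$ form a space of dimension $O(1)$.
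\item Let $s_0\leq s\leq2N-C$ and $t=\lceil(s-j)/2\rceil$. Every tuple in $\cS$ of level at most $s$ satisfies
\begin{equation}\label{eq:leading}
[u_i]_s=x_i^t\sum_{m\in[0,k]\setminus\{i\}}\gamma_{im}\,y_m^t\qquad(1\leq i\leq k)
\end{equation}
with forms $\gamma_{im}$ of degree $s-2t\leq j$ such that $\gamma_{im}=-\gamma_{mi}$ for $i,m\geq1$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i) we may assume $s\leq 2N+e+j$, and we let $t$ be the smaller of $\lceil(s-e-j)/2\rceil$ and $c_0-B-j$. In both parts $s\leq2t+O(1)$, and Lemma~\ref{lem:divisible} applies with this $t$. So $[u_i]_s=x_i^ta_i$, and in the polynomial ring there is a homogeneous identity
\[\bar b\sum_{i=1}^kx_i^ta_i=\ell^ta_0+\sum_{i=1}^kx_i^{N+1}a_i'.\]
In particular $\ell^ta_0\in(x_1^t,\dots,x_k^t)$. For large $s_0$ we have
\[2\deg a_0+t\leq3t+O(1)\leq k(t-1).\]
Hence Lemma~\ref{lem:sl2}(iii), applied to $\Gamma_{t-1}^k$, gives $a_0=\sum_i\tilde\gamma_{i0}x_i^t$. With $K=N+1-t$ we obtain
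\[\sum_{i=1}^kx_i^t\big(\bar ba_i-\tilde\gamma_{i0}\ell^t-x_i^Ka_i'\big)=0.\]
The syzygies of $x_1^t,\dots,x_k^t$ are generated by the Koszul relations. Therefore
\begin{equation}\label{eq:congruence}
\bar b\,a_i\equiv\sum_{m\in[0,k]\setminus\{i\}}\tilde\gamma_{im}\,y_m^t\pmod{x_i^K},
\end{equation}
where the $\tilde\gamma_{im}$ are forms of degree $s+B-2t=O(1)$, antisymmetric in $i,m\geq1$. As $\bar b$ is coprime to $x_i$, these forms determine $a_i$ modulo $x_i^K$, and thus $[u_i]_s$. This proves (i).

In (ii) we have $K\geq C/2$ and $\deg\tilde\gamma_{im}\leq j+B$. Restrict \eqref{eq:congruence} to the hyperplane defined by a linear factor of $\bar b$. By \eqref{eq:nonprop} and Lemma~\ref{lem:powers}, this factor divides all $\tilde\gamma_{im}$. We cancel it from \eqref{eq:congruence} and repeat the argument with the remaining factors. This gives \eqref{eq:leading} with $\gamma_{im}=\tilde\gamma_{im}/\bar b$.
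\end{proof}

Let $\cS_C$ be the space of tuples in $\cS$ of level at most $2N-C$.

\begin{lem}\label{lem:realize}
The tuples in $\cS_C$ of level less than $s_0$ form a space of dimension $O(1)$. The tuples for which $q$ vanishes on $\Gamma\cap\{b=0\}$ form a subspace of codimension $O(1)$ in $\cS_C$.
\end{lem}
\begin{proof}
If the level is less than $s_0$, the $u_i$ lie in a space of dimension $O(1)$. If they are all zero, then $q$ lies in a space of dimension $O(1)$ by Lemma~\ref{lem:slab}. This proves the first claim.

Now take a tuple of level $s\geq s_0$, with $t$ and $\gamma_{im}$ as in \eqref{eq:leading}. Let $U$ and $Q$ be the monic orthogonal polynomials of degree $t$ for the counting measures on $[0,N]$ and on $I$. The polynomials
\[\hat U(x)=g(x)\sum_{c=0}^N\frac{U(c)}{x-c}\qquad\text{and}\qquad\hat Q(x)=H(x)\sum_{c\in I}\frac{Q(c)}{x-c}\]
agree with $g'U$ on $[0,N]$ and with $H'Q$ on $I$, respectively. Expanding the sums at infinity and using orthogonality gives $\deg\hat U\leq N-t$ and $\deg\hat Q\leq\lambda-1-t$. Hence
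\[u_i^*=U(x_i)\Big(\gamma_{i0}Q(\ell)+\sum_{m\in[1,k]\setminus\{i\}}\gamma_{im}U(x_m)\Big),\qquad q^*=b\,\hat Q(\ell)\sum_{i=1}^k\gamma_{i0}U(x_i)\]
satisfy the degree bounds of $\cS_C$. They satisfy \eqref{eq:slab} by the antisymmetry of the $\gamma_{im}$. Moreover $[u_i^*]_s=[u_i]_s$, and $q^*$ vanishes where $b$ does. Subtracting this tuple lowers the level. By induction, every tuple in $\cS_C$ is the sum of one whose $q$ vanishes on $\Gamma\cap\{b=0\}$ and one of level less than $s_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:grid}}
We pass a bounded number of times to a subspace of codimension $O(1)$ in the space of solutions, which we indicate by ``we may assume''. The constants $s_0$ and $C$ are taken large enough for all steps.

\emph{Step 1: Reduction to $\cS'$.} Fix $i$ and $c\in[-e,-1]$. At the points of $T^k$ with $x_i=c$ and $\ell\in I$, two factors of $h$ vanish. So $\nabla h=0$ and $p_0=0$ there. The slice $T^k\cap\{x_i=c\}$ is a translate of $\Gamma_{N+e}^{k-1}$. Under this translation $I$ becomes an interval $[c_0',c_1']$ with $c_0'\leq c_0+ke=N-j$ and $c_1'\geq c_1$. Since $k-1\geq3$, we have
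\[\deg p_0\leq2(N+e)+j+1\leq\min\big(c_1',\,(k-1)(N+e)-c_0'\big).\]
Also $\deg p_0\leq\lambda+O(1)$. By Lemma~\ref{lem:slab}, the restriction of $p_0$ to the slice lies in a space of dimension $O(1)$. So we may assume that $p_0$ vanishes on all these slices. Then $p_0=\Omega q$ with $\deg q\leq\lambda+B+j-1$.

Only $O(1)$ monomials of degree at most $d+j-1=N+e+j$ have an exponent larger than $N$. So we may also assume that $p_1,\dots,p_k$ have degree at most $N$ in each variable. The same holds for $q$. Put $u_i=p_i/G'(x_i)$ on $\Gamma$. The tuple $(q,u_1,\dots,u_k)$ determines $(p_0,\dots,p_k)$. On $\Gamma\cap\{\ell\in I\}$ equation \eqref{eq:system} becomes \eqref{eq:slab}, so the tuple lies in $\cS'$. By Lemma~\ref{lem:koszul}(i) we may assume that its level $s$ is at most $2N-C$.

\emph{Step 2: Reduction to $\cS_C$.} Fix $i$ and $c\in[-e,-1]$ again. Consider the integer points with $x_i=c$, $x_m\geq0$ for $m\neq i$, and $\sum_{m\neq i}x_m<c_0$. There $p_0=0$ and $H(\ell)\neq0$, so \eqref{eq:system} says that $bp_i=0$. No nonzero polynomial of degree less than $c_0$ on the hyperplane $\{x_i=c\}$ vanishes on this simplex of lattice points. The polynomials $p_i$ and $u_i$ involve the same monomials in the variables $x_m$, $m\neq i$. So by Lemma~\ref{lem:divisible}(i) the restriction of $bp_i$ to $\{x_i=c\}$ has degree at most $B+(s+e+j)/2<c_0$, and is therefore zero. The restriction of $b$ is nonzero, so $x_i-c$ divides $p_i$.

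It follows that $\omega(x_i)$ divides $p_i$. Thus $g'(x_i)u_i=p_i/\omega(x_i)$ has degree at most $N+j$, and the tuple lies in $\cS_C$. By Lemma~\ref{lem:realize} we may assume that $q$ vanishes on $\Gamma\cap\{b=0\}$.

It remains to show that now $s<s_0$, since then Lemma~\ref{lem:realize} completes the proof. Suppose that $s\geq s_0$, and put $t=\lceil(s-j)/2\rceil$.

\emph{Step 3: For $i\neq l$, the degree of $u_l$ in $x_i$ is at most $t-j-2$.} Consider the integer points with $(x_m)_{m\neq i}\in Y_{il}$ and $2r\leq x_i<c_0-2kr$. There $h=p_0=0$, and $\nabla h$ is a nonzero multiple of the $l$-th unit vector. So $u_l=0$ by \eqref{eq:system}. By Lemma~\ref{lem:divisible}(i), the degree $\tau$ of $u_l$ in $x_i$ is at most $(s+j)/2\leq N-(C-j)/2$. This is less than the number of these values of $x_i$. Hence the coefficient of $x_i^\tau$ in $u_l$ vanishes on $Y_{il}$.

Suppose that $\tau\geq t-j-1$. Write this coefficient as $\sum_\alpha x^\alpha\psi_\alpha(x_l)$, where $x^\alpha$ runs over the monomials in the remaining $k-2$ variables. Let $\phi_\alpha$ be the function $g'\psi_\alpha$ on $[0,N]$. Then
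\[\deg\phi_\alpha+\deg\psi_\alpha\leq(N+j-\tau-|\alpha|)+(s-\tau-|\alpha|)\leq N+4j+2-2|\alpha|.\]
By Lemma~\ref{lem:alternate}, only terms with $|\alpha|\leq2j+1<r$ occur. As $Y_{il}$ is a box with $r$ points on each side, all $\psi_\alpha$ and $\phi_\alpha$ vanish on $[0,r-1]$. After division by $\prod_{c=0}^{r-1}(x_l-c)$, the sum of their degrees is at most $N+4j+2-2r<N-r$. By Lemma~\ref{lem:alternate} they also vanish on $[r,N]$. So all $\psi_\alpha$ are zero, which contradicts the definition of $\tau$.

\emph{Step 4: Conclusion.} Fix $l$ and $i\neq l$, and put $K=N+1-t\geq C/2$. The sum $\sum_m\gamma_{lm}y_m^t$ in \eqref{eq:leading} has degree at most $t+j\leq N$. So by Step~3 it is congruent modulo $x_l^K$ to a polynomial of degree at most $t-j-2$ in $x_i$. Apply $\partial_i^{\,t-j-1}$. This annihilates the latter polynomial and the terms with $m\neq0,i$. We are left with
\[\gamma'\ell^{j+1}+\gamma''x_i^{j+1}\equiv0\pmod{x_l^K},\qquad\deg\gamma',\deg\gamma''\leq j.\]
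Since $K>2j+1$, this is an equality, and so $\gamma'=\gamma''=0$. By \eqref{eq:derivative} we get $\gamma_{l0}=\gamma_{li}=0$. As $i$ and $l$ were arbitrary, all $[u_l]_s$ vanish. This contradicts the definition of the level $s$.\qed

\section{Perturbations of Sums of Squares}\label{sec:perturb}

Let $\cX\subset\rset^n$ be Zariski closed of dimension $k$, with irreducible closure $V$ in the complex projective space $\pset^n$. Let $R=\bigoplus_DR_D$ be the real homogeneous coordinate ring of $V$. Setting $x_0=1$ identifies $R_D$ with $\rset[\cX]_{\leq D}$.

We call a system of $k$ forms \emph{totally real} if all its common zeros on $V$ lie in $\cX$ and are smooth points of $V$ at which the $k$ differentials are linearly independent. By compactness of $V$ and the implicit function theorem, small real perturbations of a totally real system are totally real.

Let $g_1,\dots,g_k\in R_d$ be totally real with zero set $Z$. Let $h\in R_{2d}$ be nonnegative on $Z$, and assume that $Z'=Z\cap\{h=0\}$ is non-empty. The $g_i$ are local coordinates at each $z\in Z'$, and we define
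\[M=(M_z)_{z\in Z'}:R_d^k\times R_{2d}\to\rset^{Z'},\qquad M_z(\dot g,\dot h)=\dot h(z)-\sum_{i=1}^k\frac{\partial h}{\partial g_i}(z)\,\dot g_i(z).\]

\begin{prop}\label{prop:perturb}
There is a form $f\in R_{2d}$, nonnegative on $V(\rset)$, whose zero set in $V(\rset)$ is a finite subset of $\cX$ that imposes at least $\rank M$ conditions on $R_{2d}$.
\end{prop}
\begin{proof}
Let $\mathcal W$ be a complement of $\ker M$, of dimension $\rho=\rank M$. For $\delta=(\dot g,\dot h)\in\mathcal W$ and $\varepsilon\in\rset$ put
\[f_{\delta,\varepsilon}=\sum_{i=1}^k(g_i+\dot g_i)^2+\varepsilon\,(h+\dot h).\]
For small $\delta$, the functions $y=g+\dot g$ are coordinates near $z\in Z'$. In these coordinates $f_{\delta,\varepsilon}=|y|^2+\varepsilon h_\delta(y)$, with $h_\delta(y)$ smooth in $(\delta,y)$. For small $\varepsilon$ this function is strictly convex on a fixed ball. Its minimum is attained at $y=\varepsilon\eta$, where $\eta=\eta(\delta,\varepsilon)$ is the smooth solution of $2\eta+\nabla h_\delta(\varepsilon\eta)=0$. The minimal value is $\varepsilon\, m_z(\delta,\varepsilon)$, where $m_z=\varepsilon|\eta|^2+h_\delta(\varepsilon\eta)$ is smooth and
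\[m_z(\delta,0)=h_\delta(0)=M_z(\delta)+O(|\delta|^2).\]
For small $\delta$ and small $\varepsilon>0$, the form $f_{\delta,\varepsilon}$ is positive on the rest of $V(\rset)$. Indeed, $h$ is positive near $Z\setminus Z'$, and $\sum g_i^2$ is positive away from $Z$. So $f_{\delta,\varepsilon}\geq0$ as soon as all $m_z(\delta,\varepsilon)\geq0$. Its zeros are then the minimum points for those $z$ with $m_z(\delta,\varepsilon)=0$, which we call \emph{active}.

The $M_z$ span $\mathcal W^*$. So we can choose a combination $\mu$ of all $M_z$, with positive coefficients, that is not in the span of fewer than $\rho$ of them. Then $\mu>0$ at all nonzero points of the cone $\{\delta\in\mathcal W: M_z(\delta)\geq0\text{ for all }z\}$. Hence there is a closed ball $\mathcal B\subset\mathcal W$ around $0$ in which $\delta=0$ is the only point with $\mu(\delta)\leq0$ and all $m_z(\delta,0)\geq0$. Projecting $(0,x_0^{2d})$ to $\mathcal W$ gives a vector $\delta_0$ with $M_z(\delta_0)=1$ for all $z$.

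For small $\varepsilon>0$ let $\delta_\varepsilon$ minimize $\mu$ on the compact set
\[\{\delta\in\mathcal B: m_z(\delta,\varepsilon)\geq0\text{ for all }z\in Z'\}.\]
This set contains $\sqrt\varepsilon\,\delta_0$. So the choice of $\mathcal B$ implies $\delta_\varepsilon\to0$ as $\varepsilon\to0$. The differentials $M_z^\varepsilon$ of $m_z(\cdot,\varepsilon)$ at $\delta_\varepsilon$ tend to $M_z$, and in particular they are positive on $\delta_0$. By minimality, $\mu$ is therefore nonnegative on every vector on which all active $M_z^\varepsilon$ are nonnegative. By Farkas' Lemma and Carath\'eodory's Theorem, $\mu$ is a nonnegative combination of linearly independent active $M_z^\varepsilon$. Evaluation at $\delta_0$ shows that the coefficients stay bounded. If fewer than $\rho$ terms occurred along a sequence $\varepsilon\to0$, then in the limit $\mu$ would lie in the span of fewer than $\rho$ of the $M_z$. Hence, for small $\varepsilon$, there are $\rho$ linearly independent active $M_z^\varepsilon$.

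Put $f=f_{\delta_\varepsilon,\varepsilon}$. The derivative of a nondegenerate minimal value is the derivative of the function, evaluated at the minimum point. So $\varepsilon M_z^\varepsilon$ is the composition of the differential of $\delta\mapsto f_{\delta,\varepsilon}\in R_{2d}$ with the evaluation at the zero of $f$ near $z$. Thus $\rho$ of these evaluations are linearly independent.
\end{proof}

\section{Carath\'eodory Numbers on normal Varieties}\label{sec:normal}

We keep the notation of Section~\ref{sec:perturb} and assume that the singular locus of $V$ has codimension at least $2$. Scheiderer \cite[Cor.~2.10, Rem.~2.14]{scheiderer} proved that on a smooth irreducible real projective curve with real points there are real forms of every large degree whose zeros are all real and simple. The next lemma is a variant of \cite[Lem.~4.2]{DK}.

\begin{lem}\label{lem:totreal}
For all large $m$ and $s$ there are $\pi_0,\dots,\pi_k\in R_m$ and $w_1,\dots,w_k\in R_s$ such that $w_1\pi_1,\dots,w_k\pi_k$ is totally real and $\pi_0$ vanishes at none of its zeros.
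\end{lem}
\begin{proof}
The real points are Zariski dense in $V$. By Bertini's Theorem there are real linear forms $l_1,\dots,l_{k-1}$ that cut out transversally, in the smooth locus of $V$, an irreducible curve that has real points and is not contained in $\{x_0=0\}$. Choose $\pi_k$ and $w_k$ with only real and simple zeros on this curve. After a small perturbation, these zeros are pairwise distinct and lie in $\cX$. Then $l_1,\dots,l_{k-1},w_k\pi_k$ is totally real. For $i<k$ take $m+s$ forms $l_i+\eta x_0$ with distinct small $\eta$. Let $\pi_i$ be the product of $m$ of them and $w_i$ the product of the others. Finally choose $\pi_0$ generic.
\end{proof}

The forms $\pi_0,\dots,\pi_k$ have no common zero on $V$. They define a finite morphism $V\to\pset^k$ of degree $E=m^k\deg V$, given in affine coordinates by $\xi=(\pi_1/\pi_0,\dots,\pi_k/\pi_0)$. Let $\Tr$ be the trace of the corresponding extension of function fields. Over a small neighborhood $\mathcal U\subset\rset^k$ of the origin, every fibre of $\xi$ consists of $E$ points of $\cX$, and $\Tr$ is the sum over the fibre. We need two facts.
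\begin{enumerate}
\item[(T1)] If $\phi\in R_{mt}$, then $\Tr(\phi/\pi_0^t)$ is a polynomial of degree at most $t$ in $\xi$. This holds because $\phi$ is integral over the normal ring $\rset[\pi_0,\dots,\pi_k]$.
\item[(T2)] After shrinking $\mathcal U$, there is an $a_0$ such that for each $a\geq a_0$ there are $\chi_1,\dots,\chi_E\in R_a$ that restrict to a basis of the functions on every fibre over $\mathcal U$. To see this, choose them for the fibre over the origin in one degree $a_0$ and multiply by powers of $x_0$. Consequently $\phi\in R_{mt-a}$ vanishes on the fibre over $x\in\mathcal U$ if and only if the $E$ polynomials $\Tr(\chi_\nu\phi/\pi_0^t)$ vanish at $x$. In particular, these polynomials determine $\phi$.
\end{enumerate}

\begin{lem}\label{lem:ideal}
Let $V$ be normal, and let $g_1,\dots,g_k\in R_d$ be totally real with zero set $Z$. For large $d$, the forms in $R_{2d}$ that vanish on $Z$ form a space of dimension at most $k\cdot P(d)+c'$, where $c'$ depends only on $V$.
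\end{lem}
\begin{proof}
Let $\tilde V\to V$ be a resolution of singularities that is an isomorphism over the smooth locus, and let $L$ be the pullback of $\cO(1)$. By normality $h^0(\tilde V,L^d)=P(d)$ for large $d$. The Koszul complex of the $g_i$ resolves $\cI_Z\otimes L^{2d}$ on $\tilde V$, and therefore
\[h^0(\tilde V,\cI_Z\otimes L^{2d})\leq k\cdot h^0(\tilde V,L^d)+\sum_{i=1}^{k-1}\binom k{i+1}\,h^i\big(\tilde V,L^{(1-i)d}\big).\]
Since $L$ is nef and big, the Kawamata--Viehweg Theorem \cite[Thm.~4.3.1]{lazarsfeld} gives $H^i(\tilde V,L^{-t})=0$ for $i<k$ and $t>0$. So $c'=\binom k2h^1(\tilde V,\cO_{\tilde V})$ works.
\end{proof}

We can now prove our main theorem.

\begin{thm}\label{thm:main}
Let $\cX\subset\rset^n$ be Zariski closed of dimension $k\geq4$. Assume that its projective closure $V$ is irreducible and normal, and let $P$ be its Hilbert polynomial. There is a constant $c$ such that, for all large $d$,
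\[P(2d)-c\quad\leq\quad\cat_{2d}(\cX)\quad\leq\quad P(2d)-1.\]
More precisely, there is a form of degree $2d$, nonnegative on $V(\rset)$, whose zero set in $V(\rset)$ is a finite subset of $\cX$ that imposes at least $P(2d)-c$ conditions on $\rset[\cX]_{\leq2d}$.
\end{thm}
\begin{proof}
The upper bound is the one in \eqref{eq:DK}. By Lemma~\ref{lem:face} it suffices to construct the form. Fix a large $m$ and write $d=md'+s$ with $m\leq s<2m$. There are finitely many values of $s$, so we may fix $s$ and the forms of Lemma~\ref{lem:totreal}. Put $\sigma=2k$ and
\[W=x_0^{2(s+m\sigma-ks)}\,w_1^2\cdots w_k^2,\]
which is a form of degree $2s+2m\sigma$. Fix $j$ such that $a=m(j-1)-\deg W$ is at least $a_0$. None of these data depends on $d'$.

Apply Proposition~\ref{prop:grid} with $j$, $\sigma$ and $d'$ to obtain $T$, $G$ and a polynomial $h_0$. We multiply $\pi_0$ by a small positive number depending on $d'$. This dilates $\mathcal U$, so we can assume $T^k\subset\mathcal U$. Define
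\[g_i=w_i\,\pi_0^{d'}\,G(\xi_i)=w_i\prod_{t\in T}(\pi_i-t\pi_0)\in R_d,\qquad h=W\,\pi_0^{\deg h_0}\,h_0(\xi)\in R_{2d}.\]
Choosing one factor from each $g_i$ gives a small perturbation of a totally real system, with zeros close to those of $w_1\pi_1,\dots,w_k\pi_k$. Near these points $\pi_0\neq0$, and $w_i$ and $\pi_i-t\pi_0$ do not vanish together. So different choices have disjoint zero sets, and $g_1,\dots,g_k$ is totally real. Its zero set $Z$ consists of $Z_0=\xi^{-1}(T^k)$, where $W>0$, and of points where some $w_i$ vanishes. On $Z_0$ we have $h\geq0$. On $Z\setminus Z_0$ both $h$ and its differential vanish. Thus Proposition~\ref{prop:perturb} applies, and it remains to bound $\dim\ker M$.

Let $(\dot g,\dot h)\in\ker M$, and let $z\in Z_0$ lie over a point $x\in T^k$ with $h_0(x)=0$. Since $h$ and all $g_i$ vanish at $z$, the equation $M_z(\dot g,\dot h)=0$ does not depend on how the forms are dehomogenized. In the local coordinates $\xi$ it reads
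\[\frac{\dot h}{\pi_0^{\deg h_0}}=\sum_{i=1}^k\frac{\partial_ih_0(x)}{G'(x_i)}\cdot\frac{W\dot g_i}{w_i\,\pi_0^{d'}}\qquad\text{at }z.\]
Multiply by $\chi_\nu/\pi_0^{j-1}$, with $\chi_\nu\in R_a$ as in (T2), and sum over the fibre. By (T1), for each $\nu$ the polynomials
\[p_0=\Tr\Big(\frac{\chi_\nu\,\dot h}{\pi_0^{\deg h_0+j-1}}\Big),\qquad p_i=\Tr\Big(\frac{\chi_\nu\,(W/w_i)\,\dot g_i}{\pi_0^{d'+j-1}}\Big)\]
satisfy the degree bounds of Proposition~\ref{prop:grid} and equation \eqref{eq:system} for $h_0$. So, on a subspace of bounded codimension in $\ker M$, all of them vanish on $T^k$.

Consider this subspace. By (T2), $\dot h$ vanishes on $Z_0$. It vanishes on $Z\setminus Z_0$ as well, because there $M_z(\dot g,\dot h)=\dot h(z)$. For $i\geq1$ the polynomials $p_i$ have degree at most $d'+j-1$ and vanish on $T^k$. So they are combinations of $G(\xi_1),\dots,G(\xi_k)$ with coefficients of degree less than $j$. By (T2) they determine $\dot g_i$, which therefore lies in a space of bounded dimension. With Lemma~\ref{lem:ideal} we obtain $\dim\ker M\leq k\cdot P(d)+O(1)$, and hence
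\[\rank M=k\cdot P(d)+P(2d)-\dim\ker M\geq P(2d)-O(1).\qedhere\]
\end{proof}

\section{Odd Degrees and non-normal Varieties}

We now pull back the polynomials that Theorem~\ref{thm:main} provides for $\cX=\rset^k$. The zeros of a pullback impose almost all conditions in a whole range of degrees.

\begin{lem}\label{lem:pullback}
Let $k\geq4$. There are constants $c$ and $t_0$ with the following property. For all integers $\mu\geq1$ and $t\geq t_0$ there is a nonnegative polynomial on $\rset^k$ of degree $2t\mu$, with positive definite leading form and finite zero set $Y$, such that the polynomials of degree less than $(2t+1)\mu$ vanishing on $Y$ form a space of dimension at most $c\mu^k$. The set $Y$ can be placed in any given non-empty open set.
\end{lem}
\begin{proof}
For $\mu=1$ the first claim is Theorem~\ref{thm:main} for $V=\pset^k$. Let $F$ be such a polynomial, with zero set $Y_1$. Let $G$ be a univariate polynomial of degree $\mu$ with distinct real roots, and put $\varphi=(G(x_1),\dots,G(x_k))$. After scaling the variables of $F$, the set $Y_1$ is so close to the origin that each of its points has $\mu^k$ real preimages under $\varphi$. We take $F\circ\varphi$, whose zero set is $Y=\varphi^{-1}(Y_1)$.

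Every polynomial of degree less than $(2t+1)\mu$ is a sum $\sum_\alpha x^\alpha\cdot(p_\alpha\circ\varphi)$ with $\alpha\in\{0,\dots,\mu-1\}^k$ and $\deg p_\alpha\leq2t$. The $x^\alpha$ are a basis of the functions on each fibre over $Y_1$. So the sum vanishes on $Y$ if and only if all $p_\alpha$ vanish on $Y_1$. This gives the dimension bound. An affine change of coordinates moves $Y$ into the given open set.
\end{proof}

\begin{thm}\label{thm:alldegrees}
Let $\cX\subset\rset^n$ be Zariski closed of dimension $k\geq4$. Assume that its projective closure $V$ is irreducible and nonsingular in codimension one, and let $P$ be its Hilbert polynomial.
\begin{enumerate}[i)]
\item There are $q\in\nset$ and $c$ such that $\cat_D(\cX)\geq P(D)-c$ for all large $D$ that are congruent to $0$ or $1$ modulo $q$.
\item For every $\varepsilon>0$ we have $\cat_D(\cX)\geq P(D)-D^\varepsilon$ for all large $D$.
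\end{enumerate}
\end{thm}
\begin{proof}
Fix $m$, $\pi_0,\dots,\pi_k$, $\mathcal U$ and $a_0$ as in Section~\ref{sec:normal}. Let $\mu>2(a_0/m+1)$ be an integer, and suppose that
\begin{equation}\label{eq:fractional}
t\leq\frac D{2m\mu}\leq t+\frac14\qquad\text{for an integer }t\geq t_0.
\end{equation}
Let $F$ be the polynomial of Lemma~\ref{lem:pullback}, with $Y\subset\mathcal U$. Then $\pi_0^{2t\mu}F(\xi)$ defines a nonnegative element of $\rset[\cX]_{\leq D}$ with the finite zero set $\xi^{-1}(Y)$. Choose $a$ with $a_0\leq a<a_0+m$ such that $m$ divides $D+a$. By (T1) and (T2), a form in $R_D$ that vanishes on $\xi^{-1}(Y)$ is determined by $E$ polynomials that vanish on $Y$ and have degree at most $(D+a)/m<(2t+1)\mu$. So Lemma~\ref{lem:face} gives, for large $D$,
\begin{equation}\label{eq:mu}
\cat_D(\cX)\geq P(D)-Ec\mu^k.
\end{equation}
For fixed $\mu$ this proves (i) with $q=2m\mu$.

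For (ii) let $\varepsilon\leq1$ and $X=D^{\varepsilon/(2k)}$. We use van der Corput's estimate \cite[Ch.~2]{GK}: for every $p\in\nset$ and real $x\neq0$,
\[\sum_{X<\mu\leq2X}e^{2\pi ix/\mu}=O_p\Big(X\cdot\big(|x|\,X^{-p-3}\big)^{1/(2^{p+2}-2)}+X^2/|x|\Big).\]
Take $p\geq2k/\varepsilon$, and let $x$ be a fixed nonzero integer multiple of $D/(2m)$. Then the sum is $o(X)$ as $D\to\infty$. By Weyl's criterion, the numbers $D/(2m\mu)$ with $X<\mu\leq2X$ become equidistributed modulo $1$. So for large $D$ one of these $\mu$ satisfies \eqref{eq:fractional}, and \eqref{eq:mu} proves the claim.
\end{proof}

\section{Sets with Interior Points and Flat Extension}\label{sec:Rn}

For subsets of $\rset^n$, the following corollary replaces the error term of order $D^n$ in \cite[Thm.~5.2]{DK}.

\begin{cor}\label{cor:Rn}
For every $n\geq4$ there is a constant $c_n$ such that for all $\cX\subset\rset^n$ with non-empty interior and all large $D\not\equiv3\pmod4$ we have
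\[\binom{n+D}n-c_n\quad\leq\quad\cat_D(\cX)\quad\leq\quad\binom{n+D}n.\]
For every $\varepsilon>0$, the same holds for all large $D$ with $D^\varepsilon$ in place of $c_n$.
\end{cor}
\begin{proof}
The upper bound is Richter's Theorem. For the lower bound use Lemmas~\ref{lem:face} and~\ref{lem:pullback}, with $Y$ in the interior of $\cX$. Take $\mu=1$ for even $D$, and $\mu=2$ for $D\equiv1\pmod4$. For the last claim choose $\mu$ as in the proof of Theorem~\ref{thm:alldegrees}, with $m=1$.
\end{proof}

Under the apolar pairing, evaluations of forms of degree $2d$ correspond to $2d$-th powers of linear forms \cite{reznick92}. The form given by Theorem~\ref{thm:main} for $V=\pset^n$ has no real zeros at infinity. So the proof of Lemma~\ref{lem:face} gives the following.

\begin{cor}
Let $n\geq4$ and let $d$ be large. There is a sum of $2d$-th powers of real linear forms in $n+1$ variables that is not a sum of fewer than $\binom{n+2d}n-c_n$ such powers.
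\end{cor}

Every moment functional of degree $2d$ on $\rset^n$ extends to a moment functional of degree $2D$ with $D\leq2d$ that admits a flat extension. By \cite[Thm.~6.2]{DK}, the value $D=2d$ is needed when $n$ is large in terms of $d$. In the example following that theorem, $51$ variables are used for $d=10^{15}$. For large $d$, four variables suffice.

\begin{cor}
Let $n\geq4$. For all large $d$ there is a moment functional $L$ on $\rset[x_1,\dots,x_n]_{\leq2d}$ such that no moment functional of degree $2D$ with $d\leq D<2d$ extends $L$ and admits a flat extension.
\end{cor}
\begin{proof}
Let $L$ need at least $\binom{n+2d}n-c_n$ atoms. By the flat extension theorem \cite{CF}, a moment functional of degree $2D$ with a flat extension has a representing measure whose number of atoms is the rank of its Hankel matrix. For $D<2d$ this rank is at most $\binom{n+2d-1}n$, which is less than $\binom{n+2d}n-c_n$ for large $d$.
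\end{proof}

\begin{rem}\label{rem:open}
Three questions are not answered here. The first is the best value of $c$ in Theorem~\ref{thm:main}. The second is whether $D^\varepsilon$ in Theorem~\ref{thm:alldegrees} can be replaced by a constant. The third is whether Theorem~\ref{thm:main} holds for $k=3$. It fails for curves and for the plane, as recalled in the introduction. For $k=3$ our construction cannot work. Three forms of degree $d$ have only $d^3\deg V$ common zeros, while $P(2d)$ grows like $\frac43d^3\deg V$.
\end{rem}

\end{document}
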